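\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lemma}[teo]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\Gamma}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\ou}{\overline{u}}
\newcommand{\hp}{\widehat{p}}
\newcommand{\ini}{\mathrm{in}}
\newcommand{\rhl}{\rho_{\mathrm{hl}}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\dt}{\,\mathrm{d}t}

\title[A short proof of global existence for a corrosion model]{A short proof of global existence for a reduced model of iron corrosion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the drift-diffusion-Poisson model of Canc\`es, Chainais-Hillairet, Merlet, Raimondi and Venel for ferric cations and electrons in an oxide layer. We give a short proof of their global existence theorem, with the same assumptions and the same notion of solution, and we obtain uniqueness as well. A truncated system for the densities is solved by the contraction principle. The truncation is then removed by means of the mass balance of the electrons and one explicit barrier, which bounds both chemical potentials from above and from below. The proof needs no free energy estimate, time discretization, compactness argument or Moser iteration.
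\end{abstract}

\maketitle

\section{Introduction}

\subsection{General framework}

The Diffusion Poisson Coupled Model of Bataillon \emph{et al.}~\cite{Eacta} describes the oxide layer which covers steel in a nuclear waste repository. In its reduced versions, the layer is a fixed interval and carries two mobile species, ferric cations and electrons. Their fluxes across the interfaces depend exponentially on the electrostatic potential, which is itself generated by the charges.

Chainais-Hillairet and Lacroix-Violet~\cite{CHLV} constructed global bounded solutions to such a system with linear mobilities. They compare the densities with constants, and this requires conditions on the parameters. Heibig, Petrov and Reichert~\cite{HPR} later developed an $L^2$ theory for large data, based on a Picard iteration and an $L^1$ estimate. They also consider linear mobilities, and they assume that, at high density, the incoming fluxes are bounded from above uniformly in the potential.

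Canc\`es, Chainais-Hillairet, Merlet, Raimondi and Venel~\cite{CCMRV} modified the reduced model to make it dissipate a free energy. In their system the mobility of the cations is nonlinear and the incoming flux of electrons is unbounded in the potential, so that it lies outside the scope of~\cite{CHLV,HPR}. They proved that it has a global solution with locally bounded chemical potentials, for all values of the parameters. Their argument, the only one we know of, follows the method of Gajewski and Gr\"oger~\cite{GG86,GG89}. A doubly regularized problem is discretized in time and solved with monotone operators. Discrete free energy estimates and a nonlinear compactness theorem allow the time step to go to zero, and Moser iterations finally bound the chemical potentials. A related scalar equation with a prescribed potential is studied by finite volumes in~\cite{CV}.

\subsection{From the free energy to a barrier}

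Our proof rests on three observations.

First, when the densities are taken as unknowns, the diffusion is linear and the boundary fluxes are affine in the densities. The model is derived in this form in~\cite[Section~1.2]{CCMRV}, and we keep this form for the analysis. After one truncation, the system is a Lipschitz perturbation of two heat equations.

Second, the cation density is bounded by the available sites, and electrons repel each other. The potential therefore satisfies a one-sided bound, on the side which limits the inflow of electrons. Their total mass grows at most linearly in time, and in one space dimension this bounds the electric field.

Third, once the field is bounded, the chemical potentials can be compared with $\pm\ell$, where
\[
\ell(t,x)=K+K\left(x-\tfrac12\right)^2+Ct .
\]
The constant term fixes the direction of the reactions at the interfaces, the parabola dominates the electric field there, and the term $Ct$ absorbs the errors in the bulk.

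The tools themselves are known. Truncating and then showing that the truncation is inactive is the strategy of~\cite{GG86,GG89,CCMRV}. The use of a contraction and the control of the field by the mass are found in~\cite{HPR}, which is the closest work as regards the method. Positive parts as test functions go back to Stampacchia~\cite{Sta}, and they are combined with the signs of the charges in~\cite{CHLV}. Barriers with a large normal derivative are a classical device for Robin problems, see~\cite{Lie}. Our contribution is to see that the one-sided bound and the barrier $\ell$ suffice for the model of~\cite{CCMRV}.

\subsection{Main result and outline of the paper}

Section~\ref{sec.setting} presents the model and the main result, Theorem~\ref{teo.main}. In Section~\ref{sec.dens} we rewrite the problem in terms of the densities. The truncated problem is solved in Section~\ref{sec.PM}, and its solution is estimated in Section~\ref{sec.bounds}. The proof is completed in Section~\ref{sec.conclu}. It uses no result of~\cite{CCMRV}.

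\section{Mathematical setting and main result}\label{sec.setting}

\subsection{Notation}

We follow the notation of~\cite{CCMRV}. The oxide occupies $(0,1)$, and its interfaces $\G\in\{0,1\}$ have outward normals $\nu^0=-1$ and $\nu^1=1$. The index $i=1$ refers to the cations and $i=2$ to the electrons. The unknowns are their densities $u_i$ and chemical potentials $v_i$, the charge density $u_0$ and the electrostatic potential $v_0$. With $\xi_i=v_i+z_iv_0$, the equations in the oxide are
\begin{gather*}
\pa_tu_i+\pa_xJ_i=0,\qquad J_i=-\sigma_i(v_i)\pa_x\xi_i,\qquad u_i=\ou_ie_i(v_i),\qquad i=1,2,\\
-\lambda^2\pa_{xx}v_0=u_0=z_1u_1+z_2u_2+\rhl,
\end{gather*}
and the conditions at $x=\G$ are
\[
J_i\,\nu^\G=r_i^\G(v_i)\,g_i^\G(\xi_i-\xi_i^\G),\qquad
\lambda^2\pa_xv_0\,\nu^\G+\beta^\G v_0=f^\G .
\]
We set $X=H^1(0,1)$, with its usual norm, and identify $L^2(0,1)$ with a subspace of the dual $X^*$. The norm of $L^r(0,1)$ is written $\|\cdot\|_r$, and $\|w\|_r^2=\|w_1\|_r^2+\|w_2\|_r^2$ for a pair $w=(w_1,w_2)$. Finally, $s_+=\max(s,0)$.

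\subsection{Assumptions on the data}

The charges $z_i$, the lattice charge $\rhl$ and the outer potentials $\xi_i^\G$ are real constants. The physical values are $z_1=3$, $z_2=-1$ and $\rhl=-5$, but we do not need them. The constants $\ou_i$, $d_i$ and $\kappa_i^\G$ are positive. The assumptions of~\cite{CCMRV} are the following.
\begin{enumerate}[(H$_1$)]
\item $\lambda>0$, $\beta^\G>0$ and $f^\G\in\R$.
\item The statistics are $e_1(\zeta)=e^\zeta/(1+e^\zeta)$ and $e_2(\zeta)=e^\zeta$.
\item The mobilities are $\sigma_i=d_i\ou_ie_i'$.
\item The interface laws are given by
\begin{gather*}
r_1^\G(\zeta)=\kappa_1^\G\ou_1\frac{e^{\zeta/2}}{1+e^\zeta},\qquad
r_2^0(\zeta)=\kappa_2^0\sqrt{\ou_2}\,e^{\zeta/2},\qquad
r_2^1(\zeta)=\kappa_2^1\ou_2e^{\zeta},\\
g_1^\G(y)=g_2^0(y)=\sinh(y/2),\qquad g_2^1(y)=1-e^{-y}.
\end{gather*}
\item The initial data are $u_i^\ini=\ou_ie_i(v_i^\ini)$ with $v_i^\ini\in L^\infty(0,1)$ for $i=1,2$, and $u_0^\ini=z_1u_1^\ini+z_2u_2^\ini+\rhl$.
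\end{enumerate}

\subsection{Notion of solution}

Let $V=X^3$. For $v=(v_0,v_1,v_2)$ and $\tilde v$ in $V$, put $\tilde\xi_i=\tilde v_i+z_i\tilde v_0$ and
\begin{align*}
\langle Ev,\tilde v\rangle&=\int_0^1\Big(\lambda^2\pa_xv_0\,\pa_x\tilde v_0+\sum_{i=1,2}\ou_ie_i(v_i)\tilde v_i\Big)\dx+\sum_\G\big[(\beta^\G v_0-f^\G)\tilde v_0\big](\G),\\
\langle A(v,v),\tilde v\rangle&=\sum_{i=1,2}\Big(\int_0^1\sigma_i(v_i)\,\pa_x\xi_i\,\pa_x\tilde\xi_i\dx+\sum_\G\big[r_i^\G(v_i)g_i^\G(\xi_i-\xi_i^\G)\tilde\xi_i\big](\G)\Big).
\end{align*}
As in~\cite{CCMRV}, a solution is a pair $(u,v)$ such that
\begin{equation}\label{P}\tag{$P$}
\left\{
\begin{aligned}
&u\in H^1_{\rm loc}(\R_+;V^*),\qquad v\in L^2_{\rm loc}(\R_+;V)\cap L^\infty_{\rm loc}(\R_+\times[0,1]),\\
&\dot u+A(v,v)=0\quad\text{and}\quad u=Ev\quad\text{for a.e. }t,\qquad u(0)=u^\ini,
\end{aligned}
\right.
\end{equation}
where $\R_+=[0,\infty)$. Solutions on $(0,T)$ are defined in the same way, with $(0,T)$ in place of $\R_+$ and without the subscript ``loc''.

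\begin{teo}\label{teo.main}
If {\rm(H$_1$)--(H$_5$)} hold, then problem~\eqref{P} has a solution, and this solution is unique.
\end{teo}

The existence statement is~\cite[Theorem~2.2]{CCMRV}.

\section{Formulation in terms of the densities}\label{sec.dens}

We fix $T>0$ and set $Q=(0,T)\times(0,1)$ and
\[
W=L^2(0,T;X)\cap H^1(0,T;X^*)\subset C([0,T];L^2(0,1)).
\]
Our unknowns are the scaled densities $p_i=u_i/\ou_i=e_i(v_i)$, with initial values $p_i^\ini=e_i(v_i^\ini)$.

Let $\eta_1(s)=s(1-s)$ and $\eta_2(s)=s$. Then
\begin{equation}\label{eq.eta}
e_i'=\eta_i\circ e_i\qquad\text{and}\qquad|e_i''|\le e_i'.
\end{equation}
Expanding the products in (H$_4$) gives
\begin{equation}\label{eq.rg}
r_i^\G(\zeta)\,g_i^\G(\zeta+y)=\ou_i\,R_i^\G(e_i(\zeta),y)\qquad\text{for all }\zeta,y\in\R,
\end{equation}
where
\begin{gather*}
R_1^\G(s,y)=\frac{\kappa_1^\G}2\big(se^{y/2}-(1-s)e^{-y/2}\big),\\
R_2^0(s,y)=\frac{\kappa_2^0}{2\sqrt{\ou_2}}\big(se^{y/2}-e^{-y/2}\big),\qquad
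R_2^1(s,y)=\kappa_2^1\big(s-e^{-y}\big).
\end{gather*}
These functions are smooth on $\R^2$ and increasing in $s$, and $R_2^\G(0,y)$ is increasing in $y$. Moreover, by~\eqref{eq.rg},
\begin{equation}\label{eq.sign}
R_i^\G(e_i(\zeta),y)\ \text{ has the sign of }\ \zeta+y .
\end{equation}

The first component of the relation $u=Ev$ is the weak form of the Poisson equation with its Robin conditions. This problem is coercive by (H$_1$). For $p\in L^2(0,1)^2$, its unique solution with charge density $\rho[p]=z_1\ou_1p_1+z_2\ou_2p_2+\rhl$ is
\begin{equation}\label{eq.green}
\phi[p](x)=\phi_*(x)+\int_0^1G(x,x')\,\rho[p](x')\dx'.
\end{equation}
Here $\phi_*$ is the affine solution corresponding to zero charge and, with $\alpha_\G=\lambda^2/\beta^\G$,
\[
G(x,x')=\frac{\big(\alpha_0+\min(x,x')\big)\big(\alpha_1+1-\max(x,x')\big)}{\lambda^2(1+\alpha_0+\alpha_1)}>0 .
\]
Note that $G$ and $\pa_xG$ are bounded.

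For $p\in\mathcal C=C([0,1])^2$, we gather the drift and boundary terms into $N_i(p)\in X^*$:
\[
\langle N_i(p),\chi\rangle=d_iz_i\int_0^1\eta_i(p_i)\,\pa_x\phi[p]\,\pa_x\chi\dx+\sum_\G\big[R_i^\G\big(p_i,z_i\phi[p]-\xi_i^\G\big)\chi\big](\G).
\]
We also define $B:X\to X^*$ by $\langle Bw,\chi\rangle=\int_0^1\pa_xw\,\pa_x\chi\dx$.

\begin{lemma}\label{lem.equiv}
The relations $u_i=\ou_ip_i$, $v_i=e_i^{-1}(p_i)$, $u_0=\rho[p]$ and $v_0=\phi[p]$ define a bijection between the solutions of~\eqref{P} on $(0,T)$ and the pairs $p\in W^2$ such that, for $i=1,2$,
\begin{gather}
\dot p_i+d_iBp_i+N_i(p)=0,\qquad p_i(0)=p_i^\ini,\label{eq.p}\\
e_i(-\Lambda)\le p_i\le e_i(\Lambda)\quad\text{a.e. in $Q$, for some }\Lambda>0.\label{eq.bounds}
\end{gather}
\end{lemma}

\begin{proof}
Condition~\eqref{eq.bounds} says that $v_1$ and $v_2$ are bounded. When it holds, the chain rule shows that $v_i\in L^2(0,T;X)$ if and only if $p_i\in L^2(0,T;X)$, and that
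\[
\sigma_i(v_i)\pa_x\xi_i=\ou_id_i\big(\pa_xp_i+z_i\eta_i(p_i)\pa_xv_0\big).
\]
Also, $\rho[p]\in H^1(0,T;X^*)$ and $\phi[p]\in C([0,T];X)$ whenever $p\in W^2$. The regularity requirements thus agree.

The space $V$ is spanned by the vectors $(\chi,-z_1\chi,-z_2\chi)$, $(0,\chi,0)$ and $(0,0,\chi)$ with $\chi\in X$. Tested against the first family, the equation $\dot u+A(v,v)=0$ says that $u_0-z_1u_1-z_2u_2$ is constant in time. By (H$_5$) this amounts to $u_0=\rho[p]$, and the first component of $u=Ev$ then amounts to $v_0=\phi[p]$. Tested against the other two families, the equation is~\eqref{eq.p} multiplied by $\ou_i$, in view of~\eqref{eq.rg} and the identity above.
\end{proof}

\section{Existence result for a truncated problem}\label{sec.PM}

Let $M\ge1$, $I_1=[0,1]$ and $I_2=[0,M]$. We write $\hp_i$ for the pointwise projection of $p_i$ onto $I_i$, and $\hp=(\hp_1,\hp_2)$. The truncated problem is
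\begin{equation}\label{PM}\tag{$P_M$}
p\in W^2,\qquad \dot p_i+d_iBp_i+N_i(\hp)=0,\qquad p_i(0)=p_i^\ini,\qquad i=1,2.
\end{equation}

We rely on two standard facts. The first is the theorem of J.-L.~Lions~\cite[Theorem~10.9]{Bre}, applied to the heat equation: for $d>0$, $h\in L^2(0,T;X^*)$ and $w^\ini\in L^2(0,1)$, there is a unique $w\in W$ with $\dot w+dBw=h$ and $w(0)=w^\ini$. The second is the chain rule in $W$: if $w\in W$, then $\|w\|_2^2$ and $\|w_+\|_2^2$ are absolutely continuous in time, with derivatives $2\langle\dot w,w\rangle$ and $2\langle\dot w,w_+\rangle$. It follows from the density of $C^\infty([0,T];X)$ in $W$ and the continuity of $w\mapsto w_+$ on $L^2(0,T;X)$.

\begin{prop}\label{prop.PM}
For every $M\ge1$, problem~\eqref{PM} has exactly one solution.
\end{prop}

\begin{proof}
By~\eqref{eq.green}, the map $\phi:\mathcal C\to W^{1,\infty}(0,1)$ is affine and continuous. Since $\eta_i$ and $R_i^\G$ are smooth, $N_i:\mathcal C\to X^*$ is Lipschitz continuous on bounded sets. The truncation is $1$-Lipschitz on $\mathcal C$ and has bounded range. Hence the maps $q\mapsto N_i(\widehat q)$ are bounded and globally Lipschitz, say with constant $L>0$.

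Given $q\in Y=L^2(0,T;\mathcal C)$, let $Sq\in W^2\subset Y$ be the solution $p$ of the linear problems
\[
\dot p_i+d_iBp_i=-N_i(\widehat q),\qquad p_i(0)=p_i^\ini,\qquad i=1,2 .
\]
The solutions of~\eqref{PM} are the fixed points of $S$. Let $q,q'\in Y$ and $w=Sq-Sq'$. We test the equation for $w_i$ with $2w_i$, apply Young's inequality and sum over $i$. With $d=\min(d_1,d_2)$ and $C=2L^2/d$, this gives
\[
\ddt\|w\|_2^2+d\|\pa_xw\|_2^2\le d\|w\|_2^2+C\|q-q'\|_\infty^2 .
\]
Since $\|\chi\|_\infty^2\le\|\chi\|_2^2+2\|\chi\|_2\|\pa_x\chi\|_2$ for $\chi\in X$, there is $\gamma>0$, depending only on $C$ and $d$, such that $4C\|w\|_\infty^2\le d\|\pa_xw\|_2^2+(\gamma-d)\|w\|_2^2$. Therefore
\[
\ddt\|w\|_2^2-\gamma\|w\|_2^2+4C\|w\|_\infty^2\le C\|q-q'\|_\infty^2 .
\]
Multiplying by $e^{-\gamma t}$, integrating and using $w(0)=0$, we obtain
\[
\int_0^Te^{-\gamma t}\|Sq-Sq'\|_\infty^2\dt\le\frac14\int_0^Te^{-\gamma t}\|q-q'\|_\infty^2\dt .
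\]
Thus $S$ is a contraction for an equivalent norm on the Banach space $Y$.
\end{proof}

\section{Lower and upper bounds for the densities}\label{sec.bounds}

In this section, $p$ is the solution of~\eqref{PM} and $v_0=\phi[\hp]$. As $\hp$ is bounded, so are $v_0$, $\pa_xv_0$ and $\pa_{xx}v_0$, by constants which at this stage depend on $M$. The next lemma gives upper bounds when $\eps=1$ and lower bounds when $\eps=-1$.

\subsection{The barrier}

\begin{lemma}\label{lem.barrier}
Let $i\in\{1,2\}$ and $\eps\in\{-1,1\}$. Let $K>0$ be such that, almost everywhere,
\begin{equation}\label{eq.K}
|v_i^\ini|\le K,\qquad\max_\G|z_iv_0-\xi_i^\G|\le K,\qquad|z_i\pa_xv_0|\le K,\qquad\eps z_i\pa_{xx}v_0\le K,
\end{equation}
and set $\Lambda=2K+d_i(3K+2K^2)T$. If $(i,\eps)=(2,1)$, assume in addition that $M\ge e^\Lambda$. Then
\[
\eps p_i\le\eps\,e_i(\eps\Lambda)\qquad\text{a.e. in }Q .
\]
\end{lemma}

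\begin{proof}
Define
\[
\ell(t,x)=K+K\left(x-\tfrac12\right)^2+d_i(3K+2K^2)\,t,\qquad\theta=e_i(\eps\ell).
\]
We have $K\le\ell\le\Lambda$, so that $\theta$ takes its values in $I_i$ in all four cases. Since $s\mapsto\eps e_i(\eps s)$ is increasing, it suffices to show that $w=(\eps(p_i-\theta))_+$ vanishes. For the same reason, $w(0)=0$.

By~\eqref{eq.eta}, the flux associated with $\theta$ is
\[
F=-d_i\big(\pa_x\theta+z_i\eta_i(\theta)\pa_xv_0\big)=-d_i\,e_i'(\eps\ell)\,\big(\eps\pa_x\ell+z_i\pa_xv_0\big).
\]
In the bulk, we deduce from $|\pa_x\ell|\le K$, $|e_i''|\le e_i'$ and~\eqref{eq.K} that
\begin{equation}\label{eq.bulk}
\begin{aligned}
\eps(\pa_t\theta+\pa_xF)
&=e_i'(\eps\ell)\big(\pa_t\ell-d_i(2K+\eps z_i\pa_{xx}v_0)\big)-d_i\,e_i''(\eps\ell)\,\pa_x\ell\,\big(\eps\pa_x\ell+z_i\pa_xv_0\big)\\
&\ge e_i'(\eps\ell)\big(\pa_t\ell-3d_iK-2d_iK^2\big)=0 .
\end{aligned}
\end{equation}
At $x=\G$, we have $\pa_x\ell\,\nu^\G=K\ge|z_i\pa_xv_0|$ and $\ell\ge K\ge|y^\G|$, where $y^\G=z_iv_0(\G)-\xi_i^\G$. Together with~\eqref{eq.sign}, this yields
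\begin{equation}\label{eq.bdry}
\eps F\nu^\G\le0\le\eps R_i^\G(\theta,y^\G).
\end{equation}
We multiply~\eqref{eq.bulk} by $w$, integrate by parts and use~\eqref{eq.bdry}:
\[
\eps\int_0^1\big(w\,\pa_t\theta-F\,\pa_xw\big)\dx+\eps\sum_\G\big[R_i^\G(\theta,y^\G)\,w\big](\G)\ge0 .
\]
Subtracting this from the equation for $p_i$ tested with $\eps w$, we get
\begin{multline*}
\frac12\ddt\|w\|_2^2+d_i\|\pa_xw\|_2^2+\sum_\G\Big[\eps\big(R_i^\G(\hp_i,y^\G)-R_i^\G(\theta,y^\G)\big)w\Big](\G)\\
\le d_iK\int_0^1|\eta_i(\hp_i)-\eta_i(\theta)|\,|\pa_xw|\dx .
\end{multline*}
Because $\theta\in I_i$, we have $0\le\eps(\hp_i-\theta)\le w$ wherever $w>0$. The boundary terms are therefore non-negative, as $R_i^\G$ increases with its first argument. Moreover, $\eta_i$ is $1$-Lipschitz on $I_i$ and $\pa_xw=0$ a.e.\ on $\{w=0\}$, so the right-hand side is at most $d_iK\|w\|_2\|\pa_xw\|_2$. By Young's inequality,
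\[
\ddt\|w\|_2^2\le\frac{d_iK^2}2\|w\|_2^2,
\]
and Gronwall's lemma gives $w=0$.
\end{proof}

\subsection{Removing the truncation}

Of the four bounds in~\eqref{eq.bounds}, only the upper bound for $p_2$ has to be independent of $M$.

\begin{prop}\label{prop.bounds}
If $M$ is large enough, then the solution of~\eqref{PM} satisfies~\eqref{eq.bounds} and $\hp=p$.
\end{prop}

\begin{proof}
\textbf{Step 1.} Let $M\ge1$ be arbitrary. Conditions~\eqref{eq.K} hold with some $K$ depending on $M$. Lemma~\ref{lem.barrier}, in the three cases $(i,\eps)\ne(2,1)$, provides $\Lambda_M>0$ such that
\begin{equation}\label{eq.three}
e_1(-\Lambda_M)\le p_1\le e_1(\Lambda_M),\qquad e_2(-\Lambda_M)\le p_2 .
\end{equation}
In particular, $\hp_1=p_1$ and $0\le\hp_2\le p_2$.

\smallskip
\textbf{Step 2.} The constants $c_0,\dots,c_3$ of this step depend only on the data and on $T$. Since $0\le\hp_1\le1$ and $\hp_2\ge0$,
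\[
z_2\,\rho[\hp]=z_1z_2\ou_1\hp_1+z_2^2\,\ou_2\hp_2+z_2\rhl\ge-c_0,\qquad c_0=|z_1z_2|\ou_1+|z_2\rhl| .
\]
The Poisson equation and the positivity of $G$ in~\eqref{eq.green} then give
\begin{equation}\label{eq.onesided}
z_2\pa_{xx}v_0\le c_0/\lambda^2\qquad\text{and}\qquad z_2v_0-\xi_2^\G\ge-c_1\quad\text{for }\G\in\{0,1\}.
\end{equation}
We test the equation for $p_2$ with $\chi=1$. By the monotonicity properties of $R_2^\G$,
\[
\ddt\int_0^1p_2\dx=-\sum_\G\big[R_2^\G(\hp_2,z_2v_0-\xi_2^\G)\big](\G)\le-\sum_\G R_2^\G(0,-c_1)=:c_2 .
\]
As $0\le\hp_2\le p_2$, it follows that $\|\hp_2(t)\|_1\le\|p_2^\ini\|_1+c_2T$. Hence $\rho[\hp(t)]$ is bounded in $L^1(0,1)$, and~\eqref{eq.green} yields
\begin{equation}\label{eq.field}
|v_0|+|\pa_xv_0|\le c_3\qquad\text{in }Q .
\end{equation}

\smallskip
\textbf{Step 3.} By~\eqref{eq.onesided} and~\eqref{eq.field}, conditions~\eqref{eq.K} hold for $(i,\eps)=(2,1)$ with a constant $K$ independent of $M$. Let $\Lambda_*$ be the corresponding value of $\Lambda$. If $M\ge e^{\Lambda_*}$, then Lemma~\ref{lem.barrier} gives $p_2\le e^{\Lambda_*}\le M$. Together with~\eqref{eq.three}, this proves that $\hp=p$ and that~\eqref{eq.bounds} holds with $\Lambda=\max(\Lambda_M,\Lambda_*)$.
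\end{proof}

\section{Conclusion}\label{sec.conclu}

\subsection{Proof of Theorem~\ref{teo.main}}

Let $T>0$. By Propositions~\ref{prop.PM} and~\ref{prop.bounds}, there is a pair $p\in W^2$ satisfying~\eqref{eq.p} and~\eqref{eq.bounds}. Any two such pairs solve~\eqref{PM} for a common large value of $M$, so they coincide by Proposition~\ref{prop.PM}. By Lemma~\ref{lem.equiv}, problem~\eqref{P} thus has exactly one solution on $(0,T)$. The solutions obtained for different values of $T$ agree on their common interval, and they define the unique solution of~\eqref{P} on $\R_+$.\qed

\subsection{Comparison with the energy method}

In~\cite{CCMRV}, the bound on the electric field comes from the free energy, and the bounds on the chemical potentials come from Moser iterations. These two parts are replaced here by Step~2 of the proof of Proposition~\ref{prop.bounds} and by Lemma~\ref{lem.barrier}, respectively. The discretization and the passage to the limit are replaced by Proposition~\ref{prop.PM}. By uniqueness, both methods produce the same solution, and the free energy identity of~\cite[Proposition~3.1]{CCMRV}, which concerns any solution of~\eqref{P}, applies to it. As in~\cite{CCMRV}, the bounds depend on $T$, and the space dimension is used to control the electric field by the $L^1$ norm of the charge.

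\begin{thebibliography}{99}

\bibitem{Eacta}
C.~Bataillon, F.~Bouchon, C.~Chainais-Hillairet \emph{et al.},
\emph{Corrosion modelling of iron based alloy in nuclear waste repository},
Electrochim. Acta \textbf{55} (2010), 4451--4467.

\bibitem{Bre}
H.~Brezis,
\emph{Functional Analysis, Sobolev Spaces and Partial Differential Equations},
Springer, New York, 2011.

\bibitem{CCMRV}
C.~Canc\`es, C.~Chainais-Hillairet, B.~Merlet, F.~Raimondi and J.~Venel,
\emph{Mathematical analysis of a thermodynamically consistent reduced model for iron corrosion},
Z. Angew. Math. Phys. \textbf{74} (2023). Statements are numbered as in arXiv:2201.13193.

\bibitem{CV}
C.~Canc\`es and J.~Venel,
\emph{On the square-root approximation finite volume scheme for nonlinear drift-diffusion equations},
arXiv:2206.05133.

\bibitem{CHLV}
C.~Chainais-Hillairet and I.~Lacroix-Violet,
\emph{On the existence of solutions for a drift-diffusion system arising in corrosion modelling},
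Discrete Contin. Dyn. Syst. Ser. B \textbf{20} (2015); arXiv:1212.3279.

\bibitem{GG86}
H.~Gajewski and K.~Gr\"oger,
\emph{On the basic equations for carrier transport in semiconductors},
J. Math. Anal. Appl. \textbf{113} (1986), 12--35.

\bibitem{GG89}
H.~Gajewski and K.~Gr\"oger,
\emph{Semiconductor equations for variable mobilities based on Boltzmann statistics or Fermi--Dirac statistics},
Math. Nachr. \textbf{140} (1989), 7--36.

\bibitem{HPR}
A.~Heibig, A.~Petrov and C.~Reichert,
\emph{Solvability for a drift-diffusion system with Robin boundary conditions},
J. Differential Equations \textbf{267} (2019); arXiv:1810.00851.

\bibitem{Lie}
G.~M.~Lieberman,
\emph{Second Order Parabolic Differential Equations},
World Scientific, 1996.

\bibitem{Sta}
G.~Stampacchia,
\emph{Le probl\`eme de Dirichlet pour les \'equations elliptiques du second ordre \`a coefficients discontinus},
Ann. Inst. Fourier \textbf{15} (1965), no.~1.

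\end{thebibliography}

\end{document}
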